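\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb{R}}
\def\F{\mathbb{F}}
\def\G{\mathbb{G}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\1{\mathbf{1}}
\let\le\leqslant
\let\ge\geqslant
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title{The exact rate in the Central Limit Theorem for Wasserstein type distances between two real laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the empirical Wasserstein cost between the two marginals of an i.i.d.\ sample of real pairs. Berthet, Fort and Klein proved that it is asymptotically normal around the true cost, for regular costs and smooth laws with separated tails. We bound its Kolmogorov distance to the Gaussian law from above and from below, with absolute constants, for every continuous submodular cost and every joint law. The bounds match up to a constant factor in the sample size and a term of order $n^{-1/2}$. They only require a finite nonzero variance, which we show to be necessary for a nondegenerate Gaussian limit. Unless the two samples are completely tail dependent, the rate is given by an explicit integral. For the quadratic cost and two distinct Gaussian laws its exact order is $\log\log n/\sqrt n$.

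\noindent\textit{Keywords:} Berry--Esseen bounds, Wasserstein costs, dependent samples, subadditivity.

\noindent\textit{MSC Classification:} 60F05, 62E17, 62G20, 62G30.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation}
A confidence interval for a Wasserstein cost $W_c(F,G)$ requires a central limit theorem (CLT) centered at $W_c(F,G)$ itself. Its accuracy depends on the speed of convergence in that theorem. In this article we determine this speed for laws on $\R$ and possibly dependent samples.

The CLT was proved by Berthet, Fort and Klein \cite{BFK} under three groups of conditions, called $(FG)$, $(C)$ and $(CFG)$. These ask for $\mathcal C_2$ marginals with separated tails, a cost whose logarithm is regularly varying, and a differential inequality between the tails and the cost. Berthet and Fort \cite{BF} then allowed close tails, non symmetric costs and the distance $W_1$, still for $\mathcal C_2$ marginals.

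For independent samples and the cost $|x-y|^p$, $p>1$, del Barrio, Gordaliza and Loubes \cite{BGL} obtained a CLT centered at the expectation, assuming $2p$ moments and continuous quantile functions. To center at the true cost they needed smoothness, and they asked for sharper conditions. Better sufficient conditions on the density are given in \cite{RBL} and in Theorem 2.2 of the survey \cite{BGLR}. Limit laws for bounded regular costs are derived in \cite{HKMS}. All these limit theorems are qualitative, and we know of no earlier two-sided estimate of the error in the normal approximation.

\subsection{Setting}
Let $(X_i,Y_i)_{i\ge1}$ be independent copies of a pair $(X,Y)$ with an arbitrary law $\Pi$ on $\R^2$. Write $H$ for its distribution function, $F,G$ for the marginal ones, and $\F_n,\G_n$ for the empirical ones. Throughout, $c:\R^2\to\R$ is continuous and submodular, which is property $\mathcal P$ of \cite{BFK}. This means that
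\begin{equation}\label{mu}
\mu([x,x')\times[y,y'))=c(x',y)+c(x,y')-c(x,y)-c(x',y'),\qquad x\le x',\ y\le y',
\end{equation}
defines a nonnegative measure $\mu$ on $\R^2$, finite on bounded sets. Every convex function of $x-y$ is allowed. Following \cite{CSS} we put
\[
W_c(F,G)=\int_0^1c(F^{-1}(u),G^{-1}(u))\,du,\qquad W_c(\F_n,\G_n)=\frac1n\sum_{i=1}^nc(X_{(i)},Y_{(i)}),
\]
and we assume that the integral converges absolutely. We study
\[
T_n=\sqrt n\,\big(W_c(\F_n,\G_n)-W_c(F,G)\big).
\]
We say that \emph{the CLT holds} if $T_n$ converges in law to some centered Gaussian law, possibly degenerate.

\subsection{Overview of the paper}
\noindent\textbf{Organization.} Section \ref{sec:not} introduces the quantities that govern the rate. The results are stated in Section \ref{sec:res}, the main one being Theorem \ref{main}. Section \ref{sec:concl} says what they leave open. Proofs are in Section \ref{sec:proofs}, and Section \ref{sec:app} contains a Fourier lemma, the examples and the counterexamples.

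\smallskip\noindent\textbf{About the assumptions.} Theorems \ref{clt} and \ref{main} need no density, no separation of tails and no growth condition. A condition $(T)$ on the copula serves only to express the rate by an integral, and a regularity condition $(R)$ only to simplify that integral.

\smallskip\noindent\textbf{Method.} We write $T_n$ as a normalized i.i.d.\ sum plus a remainder. This decomposition is a form of the identity of \cite{CSS}, and its linear part is the one used in \cite{BGL}. For i.i.d.\ sums the exact rate is due to Rozovskii \cite{Roz}, Hall \cite{Hall}, and Hall and Barbour \cite{HB}. We prove a one-sided version of their lower bound by Hall's leading term method. As the remainder is nonnegative, it shows that the two sources of error cannot cancel.

As in Chen and Shao \cite{CS}, the effect of the remainder is the probability that the sum falls in a random interval. Here the remainder is also subadditive. Cutting the sample in two then bounds this probability from above, and cutting a doubled sample at random bounds it from below. Finally a dyadic decomposition of the plane evaluates the remainder.

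\section{Notation and assumptions}\label{sec:not}

\subsection{Notation}
The letters $C$ and $\kappa$ denote positive constants that may change from line to line. We write $x^+=\max(x,0)$ and $\bar u=\min(u,1-u)$. The relation $x_n\asymp y_n$ means $\kappa y_n\le x_n\le Cy_n$ for large $n$. The interval $I_F=\{x:F(x)>0,\ F(x-)<1\}$ contains $F^{-1}((0,1))$, and $I_G$ is defined likewise.

For $z=(s,t)\in\R^2$ put
\[
\xi_z(x,y)=\pm(\1_{x\le s}-\1_{y\le t}),\qquad S_n(z)=\sum_{i=1}^n\xi_z(X_i,Y_i)=\pm n(\F_n(s)-\G_n(t)),
\]
with the sign $+$ if $F(s)\le G(t)$ and $-$ otherwise. The steps of the random walk $S_n(z)$ lie in $\{-1,0,1\}$. They equal $1$ and $-1$ with respective probabilities
\[
a(z)=\min(F(s),G(t))-H(s,t),\qquad b(z)=\max(F(s),G(t))-H(s,t).
\]
With $u=F(s)$ and $v=G(t)$ we have $b-a=|u-v|$ and $a\le\min(\bar u,\bar v)$. Define
\[
\Delta(x,y)=\mu\{z:\xi_z(x,y)=1\},\qquad \eta=c(X,Y)-\Delta(X,Y)-W_c(F,G),
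\]
and $\sigma^2=\E\eta^2\in[0,+\infty]$. Write $\eta_i$ for the value of $\eta$ at $(X_i,Y_i)$.

\begin{lemma}\label{dec}
The function $\Delta$ is bounded on compact subsets of $I_F\times I_G$ and vanishes at $(F^{-1}(u),G^{-1}(u))$ for $0<u<1$. On $I_F\times I_G$ we have $c(x,y)=\phi(x)+\psi(y)+\Delta(x,y)$, with $\phi,\psi$ Borel and bounded on compact sets. If $\eta$ is integrable then $\E\eta=0$. Almost surely
\[
T_n=L_n+R_n,\qquad L_n=\frac1{\sqrt n}\sum_{i=1}^n\eta_i,\qquad R_n=\frac1{\sqrt n}\int S_n(z)^+\,d\mu(z).
\]
\end{lemma}

Thus $\phi,\psi$ are Kantorovich potentials, and $\sigma^2$ is the variance of $\phi(X)+\psi(Y)$. When $0<\sigma<+\infty$ we set
\[
D_n=\sup_{x\in\R}\big|\P(T_n\le\sigma x)-\Phi(x)\big|,
\]
where $\Phi$ is the standard normal distribution function.

\subsection{The error terms}
The error due to $L_n$ is the classical one. With $\zeta=\eta/(\sigma\sqrt n)$, let
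\[
\delta_n=d_n+|e_n|,\qquad d_n=n\E\min(\zeta^2,\zeta^4),\qquad e_n=n\E\,\zeta^3\1_{|\zeta|\le1}.
\]
The error due to $R_n$ is
\[
r_n=\E\min(1,R_n).
\]
It is a truncated bias, since $\E R_n=\sqrt n\,(\E W_c(\F_n,\G_n)-W_c(F,G))$ if $\eta$ is integrable. To evaluate it, put $\lambda=(\sqrt b-\sqrt a)^2$ and $A_n=\{z:\lambda(z)\le1/n\}$. Split $A_n$ into $A_n'=A_n\cap\{a>1/n\}$ and $A_n''=A_n\cap\{a\le1/n\}$. Then
\begin{equation}\label{ab}
b\le4a\ \text{ on }A_n',\qquad b\le4/n\ \text{ on }A_n''.
\end{equation}
Define $\beta_n=\beta_n'+\beta_n''$, where
\[
\beta_n'=\int_{A_n'}\sqrt a\,d\mu,\qquad
\beta_n''=n\,\E\min\Big(1,\frac{\mu\{z\in A_n'':\xi_z(X,Y)=1\}}{\sqrt n}\Big).
\]
This quantity does not involve the sample. It is finite because $\{a>1/n\}$ is bounded. Finally let $\beta_n^*=\max_{1\le m\le n}\sqrt{m/n}\,\beta_m$, which equals $\beta_n$ if $\sqrt n\beta_n$ is nondecreasing.

\subsection{Assumptions}
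\subsubsection{Condition $(T)$}
Write $(X,Y)=(F^{-1}(U),G^{-1}(V))$ with $U$ and $V$ uniform on $(0,1)$, and let $\omega(u)=\P(U\le u<V)=\P(V\le u<U)$.

\smallskip\noindent$(T)$\quad For one such representation there are $\theta,u_0\in(0,1/2)$ such that $\omega(u)\ge\theta\bar u$ whenever $\bar u\le u_0$.

\smallskip\noindent In other words, both tail dependence coefficients, defined as upper limits, are less than $1$. This holds for independent samples and puts no restriction on $F$, $G$ or $c$.

\subsubsection{Condition $(R)$}
\noindent$(R)$\quad $F$ and $G$ are continuous, and the image of $\mu$ under $(s,t)\mapsto(F(s),G(t))$ has a continuous density $k$ on $(0,1)^2$. For all small $w>0$, both $k(u,v)$ and $k(1-u,1-v)$ satisfy
\[
0<\max_{[w/2,w]^2}k\le C\min_{[w/2,w]^2}k,\qquad \int_0^w\!\!\int_0^w\min(u,v)\,k(u,v)\,du\,dv\le Cw^3k(w,w).
\]
In a smooth model $k(u,v)=-\partial^2_{xy}c(F^{-1}(u),G^{-1}(v))/(h_X(u)h_Y(v))$, where $h_X=F'\circ F^{-1}$ and $h_Y=G'\circ G^{-1}$.

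\section{Statement of the results}\label{sec:res}

\subsection{Validity of the central limit theorem}
The first result shows that nothing is lost by assuming $\sigma^2<+\infty$.

\begin{theorem}\label{clt}
The CLT holds if and only if $\sigma^2<+\infty$ and $r_n\to0$. The limit is then $\mathcal N(0,\sigma^2)$, and $\mu\{a=b>0\}=0$.
\end{theorem}

\begin{corollary}\label{tail}
Let $c\ge0$. Assume that, for two points $(x_\pm,y_\pm)$ of $I_F\times I_G$, each of the four variables
\[
Z=c(X,y_\pm)\1_{\pm X\ge\pm x_\pm},\qquad Z=c(x_\pm,Y)\1_{\pm Y\ge\pm y_\pm}
\]
satisfies $\int_0^{\infty}\sqrt{\P(Z>t)}\,dt<+\infty$. Then the CLT holds if and only if $\mu\{a=b>0\}=0$.
\end{corollary}

This integrability condition is described in \cite{BFK} as almost minimal. We check in Section \ref{sec:bfk} that, for a continuous cost, Corollary \ref{tail} contains their CLT for $T_n$.

\subsection{A two-sided Berry--Esseen theorem}
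If $0<\sigma<+\infty$ we may divide $c$ by $\sigma$. This leaves $D_n$ and $\delta_n$ unchanged and multiplies $r_n$ by a factor between $1$ and $1/\sigma$.

\begin{theorem}\label{main}
Assume $\sigma=1$ and let $M>0$ satisfy $\E\,\eta^2\1_{|\eta|>M}\le1/8$. For an absolute constant $C$ and all $n\ge2$,
\[
\frac1C\big(\delta_n+r_{2n}\big)-\frac1n\ \le\ D_n\ \le\ C\Big(\delta_n+r_{\lfloor n/2\rfloor}+\frac M{\sqrt n}\Big).
\]
\end{theorem}

\begin{remark}
If $\E|\eta|^3<+\infty$ then $\delta_n\le2\E|\eta|^3/\sqrt n$ and one can take $M=8\E|\eta|^3$. The term $M/\sqrt n$ is needed, as $c(x,y)=x$ with a symmetric $X=\pm1$ shows. The upper bound becomes false with $r_n$ in place of $r_{\lfloor n/2\rfloor}$, see Section \ref{sec:shift}.
\end{remark}

The next theorem computes $r_n$.

\begin{theorem}\label{expl}
There are absolute constants $C$ and $n_0$ such that, for $n\ge n_0$,
\begin{equation}\label{rbeta}
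\frac1C\min(1,\beta_n)\le r_n\le C\min\Big(\beta_n^*+n\P\big(\Delta(X,Y)>\sqrt n\big),\ (\log n)^{3/2}\beta_n^*\Big).
\end{equation}
Under $(T)$ we have $r_n=O(\beta_n^*)$. Without $(T)$ it may happen that $\sigma=1$ and $\beta_n\to0$ while the CLT fails.
\end{theorem}

\begin{corollary}\label{rate}
Assume $0<\sigma<+\infty$. Let $\varepsilon_n>0$ decrease to $0$, with $\sqrt n\,\varepsilon_n$ nondecreasing. Then
\[
D_n=O(\varepsilon_n)\iff\delta_n+r_n=O(\varepsilon_n).
\]
If $(T)$ holds, or if $\P(c(X,Y)>t)=O(t^{-3})$, then
\[
D_n=O(\varepsilon_n)\iff\delta_n+\beta_n=O(\varepsilon_n),\qquad\text{and}\qquad D_n\to0\iff\beta_n\to0 .
\]
\end{corollary}

In smooth models a single integral along the diagonal gives the exact order.

\begin{corollary}\label{smooth}
Assume $(T)$, $(R)$ and $0<\sigma<+\infty$. Then
\[
D_n\asymp\min\Big(1,\ \delta_n+\frac{J_n}{\sqrt n}\Big),\qquad J_n=\int_{1/n}^{1-1/n}u(1-u)\,k(u,u)\,du .
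\]
If moreover $\E|\eta|^3<+\infty$, then $D_n=O(n^{-1/2})$ if and only if $J_n$ is bounded.
\end{corollary}

\begin{example}\label{ex}
Let $c(x,y)=|x-y|^p$ and let $F,G$ belong to one location-scale family. Assume $(T)$ and $\sigma>0$.
\begin{enumerate}
\item Take the family generated by the density proportional to $e^{-|x|^q}$, $q>0$. Let $p\ge2$, with distinct scales if $p>2$. Then
\[
\sqrt n\,D_n\asymp\begin{cases}1&\text{if }p<q,\\ \log\log n&\text{if }p=q,\\ (\log n)^{p/q-1}&\text{if }p>q.\end{cases}
\]
\item For Student laws with $\alpha>4$ degrees of freedom and $p=2$, we have $D_n\asymp n^{2/\alpha-1/2}$.
\end{enumerate}
A nondegenerate Gaussian law $\Pi$ with $F\ne G$ satisfies $(T)$ and $\sigma>0$. Hence $D_n\asymp\log\log n/\sqrt n$ for $W_2^2$, whatever the correlation. The same factor $\log\log n$ is known in $\E W_2^2(\F_n,F)$ for a Gaussian $F$, see \cite{BL}.
\end{example}

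\section{Conclusion}\label{sec:concl}
The distance of the empirical cost to normality is the sum of the classical error and a truncated bias. The bias can dominate even for Gaussian data. Apart from a rounding of $n/2$, the proof of Theorem \ref{main} uses only that $\sqrt nR_n$ is a nonnegative, symmetric and subadditive function of the sample, so it is not tied to the real line.

Two questions are not settled here. When $(T)$ fails and $c(X,Y)$ has a heavy tail, Theorem \ref{main} still applies, but our explicit upper bound on $r_n$ loses a power of $\log n$. By Theorem \ref{expl}, an exact formula must then involve more than $\beta_n$. Second, we give no rate when $\sigma=0$, a case that calls for another normalization \cite{BF}.

\section{Proofs}\label{sec:proofs}

\subsection{Preliminaries}
\begin{proof}[Proof of Lemma \ref{dec}]
Let $(x,y)\in[x_0,x_1]\times[y_0,y_1]\subset I_F\times I_G$. If $\xi_z(x,y)=1$ then
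\[
F(x_0)\le F(s)\le G(t)\le G(y_1-)\quad\text{or}\quad G(y_0)\le G(t)<F(s)\le F(x_1-).
\]
So $F(s)$ and $G(t)$ stay away from $0$ and $1$, and $z$ stays in a bounded set. Hence $\Delta$ is bounded on the rectangle.

The function $\xi_z(x,y)^+$ is the sum of $-\1_{x\le s}\1_{y\le t}$ and a function of one variable. Its increment in the sense of \eqref{mu} is therefore $\1_{[x,x')\times[y,y')}(z)$. Integrating in $z$ shows that $c-\Delta$ has zero increments on $I_F\times I_G$, so it has the form $\phi(x)+\psi(y)$. Also $\xi_z(F^{-1}(u),G^{-1}(u))=\pm(\1_{u\le F(s)}-\1_{u\le G(t)})\le0$, so $\Delta$ vanishes at these points.

To center $\eta$ we use the truncation argument of Simons \cite{Sim}. Let $\phi_j,\psi_j$ be $\phi,\psi$ clipped to $[-j,j]$. Then $|\phi_j(x)+\psi_j(y)|\le|\phi(x)+\psi(y)|$, and $\phi_j(x)+\psi_j(y)$ has the same mean at $(X,Y)$ and at $(F^{-1}(U),G^{-1}(U))$. If $\eta$ is integrable, dominated convergence gives $\E(\phi(X)+\psi(Y))=W_c(F,G)$.

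Finally, for fixed $z$ the nonzero numbers among $\xi_z(X_{(i)},Y_{(i)})=\pm(\1_{i\le n\F_n(s)}-\1_{i\le n\G_n(t)})$ have the same sign and add up to $S_n(z)$. Thus $\sum_i\Delta(X_{(i)},Y_{(i)})=\int S_n^+d\mu$. The sum $\sum_i(\phi(X_i)+\psi(Y_i))$ is not affected by sorting, and the decomposition follows.
\end{proof}

Cut the sample into two blocks of sizes $n_1$ and $n_2$, with remainders $R'$ and $R''$. Since $(x+y)^+\le x^++y^+$,
\begin{equation}\label{sub}
\sqrt n\,R_n\le\sqrt{n_1}\,R'+\sqrt{n_2}\,R''.
\end{equation}
For a Borel set $B$ write $R_n(B)=n^{-1/2}\int_BS_n^+d\mu$.

\begin{lemma}\label{walk}
(i) For every $z$ we have $\P(S_n\ge0)\le e^{-n\lambda}$ and
\[
\E S_n^+\le\min\big(\sqrt{2na},\ \sqrt{2nb}\,e^{-n\lambda/2}\big).
\]
(ii) Assume $\mu\{a=b>0\}=0$. If $\int_{B_1}\sqrt a\,d\mu<+\infty$ and $\inf_{B_2}|F(s)-G(t)|>0$, then $R_n(B_1\cup B_2)\to0$ in probability.
\end{lemma}

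\begin{proof}
(i) Chernoff's bound gives $\P(S_n\ge0)\le\inf_{x\ge1}(1-a-b+ax+b/x)^n=(1-\lambda)^n$. As $\E S_n\le0$, we have $S_n^+\le|S_n-\E S_n|\1_{S_n\ge0}$, and Cauchy--Schwarz gives the second bound on $\E S_n^+$. For the first, keep each negative step with probability $a/b$ and erase it otherwise. The new walk is larger, centered, and has variance $2na$.

(ii) By (i) and dominated convergence, $\E R_n(B_1)\to0$. By the Glivenko--Cantelli theorem, almost surely $S_n<0$ on $B_2$ for large $n$.
\end{proof}

\begin{lemma}\label{minor}
(i) Let $g\ge0$ be $\mu$-integrable and let $E_z$ be jointly measurable events with $\P(E_z)\ge\pi$ wherever $g(z)>0$. Then
\[
\E\min\Big(1,\int g\1_{E_z}d\mu\Big)\ge\pi\min\Big(1,\int g\,d\mu\Big).
\]
(ii) For all $n\ge1$, $r_{n+1}\le8r_n$.
\end{lemma}

\begin{proof}
(i) Use $\min(1,x)\ge(x/y)\min(1,y)$ for $0\le x\le y$, with $y=\int g\,d\mu$.

(ii) Condition on $n+1$ pairs and delete one of them uniformly at random. If $S_{n+1}(z)\ge2$, the remaining sum is at least $S_{n+1}(z)/2$. If $S_{n+1}(z)=1$, the same is true unless a step $+1$ is deleted, which has probability at most $(n+2)/(2n+2)\le3/4$. By (i), $r_n\ge\frac14\E\min(1,R_{n+1}/2)\ge r_{n+1}/8$.
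\end{proof}

\subsection{Proof of Theorem \ref{clt}}
Sufficiency follows from Lemma \ref{dec}. Assume now that the CLT holds. We use twice the following fact: if $Z_n\le Z_n'$ and both converge in law to the same limit, then $Z_n'-Z_n\to0$ in probability. Indeed $\E(\arctan Z_n'-\arctan Z_n)\to0$ and both sequences are tight.

\step{Step 1: No ties.} Let $S_n'$ and $T_n'$ be built from the pairs $n+1,\dots,2n$. Then
\[
\frac{T_n+T_n'}{\sqrt2}-T_{2n}=\frac1{\sqrt{2n}}\int\big(S_n^++(S_n')^+-S_{2n}^+\big)\,d\mu .
\]
The integrand is nonnegative, and the two terms on the left have the same limit law. So the right side tends to $0$ in probability. This remains true if we integrate only over a bounded set $B\subset\{a=b>0\}$. The expression is then bounded in $L^2$, so its mean tends to $0$. On $B$ the walk is centered and $\E S_n^+/\sqrt n\to\sqrt{a/\pi}$ boundedly. The mean therefore tends to $(\sqrt2-1)\int_B\sqrt{a/\pi}\,d\mu$. Hence $\mu\{a=b>0\}=0$.

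\step{Step 2: The variance is finite.} Let $K=[x_0,x_1]\times[y_0,y_1]\subset I_F\times I_G$ with $\Pi(K)>0$. Replace each pair that falls in $K$ by an independent draw from $\Pi(\,\cdot\mid K)$. The new sample, marked with a tilde, has the same law as the old one.

We have $\tilde S_n(z)=S_n(z)$ unless $s\in[x_0,x_1)$ or $t\in[y_0,y_1)$. On the first strip $0<F(x_0)\le F(s)\le F(x_1-)<1$, and similarly on the second. So on both strips $|F(s)-G(t)|$ is bounded below outside a bounded set. Step 1 and Lemma \ref{walk}(ii) give $R_n-\tilde R_n\to0$ in probability. The variables $\eta_i-\tilde\eta_i$ are i.i.d., bounded and symmetric. Thus $T_n-\tilde T_n$ converges in law to $\mathcal N(0,v_K)$, where
\[
v_K=\Pi(K)^{-1}\,\E\big[(\eta_1-\eta_2)^2\1_K(X_1,Y_1)\1_K(X_2,Y_2)\big].
\]
Choose $A$ with $\sup_n\P(|T_n|>A)\le1/4$. Then $\P(|T_n-\tilde T_n|>2A)\le1/2$, so $v_K$ is bounded independently of $K$. Letting $K$ increase to $I_F\times I_G$ gives $\E(\eta_1-\eta_2)^2<+\infty$, hence $\sigma^2<+\infty$.

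\step{Step 3: Conclusion.} Now $L_n$ converges to $\mathcal N(0,\sigma^2)$ and $L_n\le T_n$. The two limit laws are stochastically ordered and have the same mean, so they coincide. Therefore $R_n\to0$ in probability, that is $r_n\to0$.\qed

\subsection{Proof of Theorem \ref{main}}
In this section all constants are absolute. Put
\[
\Gamma(x)=\Phi(x/\sqrt2),\qquad\Psi_n(x)=\E\Phi(x-L_n)-\Gamma(x).
\]
The following facts about the linear part are proved in Section \ref{sec:lin}.

\begin{lemma}\label{lin}
Let $\sigma=1$. For all $n\ge1$, $x\in\R$ and $\ell\ge0$:
\begin{enumerate}
\item[(i)] $|\P(L_n\le x)-\Phi(x)|\le C(\delta_n+M/\sqrt n)$ and $\P(x\le L_n\le x+\ell)\le C(\ell+M/\sqrt n)$;
\item[(ii)] $\delta_n\le2\sqrt{d_n}\le2$ and $|\E e^{iL_n}|\ge e^{-1/2+\kappa d_n}-1/(8n)$;
\item[(iii)] $\sup|\Psi_n|\le C(\delta_n+1/n)$ and $\sup(-\Psi_n)\ge\kappa\delta_n-C(\delta_n^2+1/n)$.
\end{enumerate}
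\end{lemma}

\step{Step 1: The upper bound.} Cut the sample into blocks of sizes $n_1=\lfloor n/2\rfloor$ and $n_2=\lceil n/2\rceil$, with statistics $(L',R')$ and $(L'',R'')$. By \eqref{sub}, $R_n\le2\max(R',R'')$. Hence
\[
0\le\P(L_n\le x)-\P(T_n\le x)\le\P(x-2R'<L_n\le x)+\P(x-2R''<L_n\le x).
\]
We have $L_n=\sqrt{n_1/n}\,L'+\sqrt{n_2/n}\,L''$ and $n_1,n_2\ge n/3$. Given the first block, the first event on the right forces $L''$ into an interval of length at most $4R'$. By Lemma \ref{lin}(i) its probability is at most
\[
\E\min\big(1,C(R'+M/\sqrt n)\big)\le C(r_{n_1}+M/\sqrt n).
\]
The second event is treated in the same way. Lemmas \ref{minor}(ii) and \ref{lin}(i) now give the upper bound.

\step{Step 2: The remainder does not compensate the linear error.} Convolution with $\Phi$ does not increase the Kolmogorov distance, so
\begin{equation}\label{conv}
|\E\Phi(x-T_n)-\Gamma(x)|\le D_n .
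\end{equation}
Since $L_n\le T_n$, this gives $-\Psi_n\le D_n$. By Lemma \ref{lin}(iii),
\begin{equation}\label{lowdelta}
\delta_n\le C(D_n+1/n),
\end{equation}
provided that $\delta_n$ is smaller than a suitable absolute constant $\delta>0$.

As $\delta_n\le2$, to remove this proviso it suffices to show that $D_n+1/n$ is bounded below when $\delta_n\ge\delta$. Otherwise there is a sequence of triples $(c,\Pi,n)$ with $\sigma=1$, $\delta_n\ge\delta$ and $D_n+1/n\to0$. Since $\E L_n^2=1$, along a subsequence $L_n$ converges in law to a centered limit. From $\P(L_n\le x)\ge\Phi(x)-D_n$ we see that this limit is stochastically smaller than $\mathcal N(0,1)$, hence equal to it. Then $\E e^{iL_n}\to e^{-1/2}$, and Lemma \ref{lin}(ii) gives $\delta_n\to0$, a contradiction. So \eqref{lowdelta} always holds.

\step{Step 3: The remainder near a given value of $L_n$.} If $|x-L_n|\le4$ then
\[
\Phi(x-L_n)-\Phi(x-T_n)\ge\Phi'(5)\min(1,R_n),
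\]
and the left side is always nonnegative. By \eqref{conv}, Lemma \ref{lin}(iii) and \eqref{lowdelta},
\begin{equation}\label{loc}
\sup_{x}\E\big[\min(1,R_n)\1_{|x-L_n|\le4}\big]\le C(D_n+\sup|\Psi_n|)\le C(D_n+1/n).
\end{equation}

\step{Step 4: Random splitting.} Take $2n$ pairs and let $\mathcal G=\{\sum_{i\le2n}\eta_i^2\le4n\}$. Truncation at $\sqrt n$ and Chebyshev's inequality give
\[
\P(\mathcal G^c)\le2n\P(|\eta|>\sqrt n)+\frac1{2n}\E\,\eta^4\1_{|\eta|\le\sqrt n}\le2d_n .
\]
For each $i\le n$ independently, exchange the pairs $i$ and $n+i$ with probability $1/2$. Let $(L',R')$ and $(L'',R'')$ be the statistics of the two resulting halves. They are independent copies of $(L_n,R_n)$.

Given the original sample, $L'-L''=n^{-1/2}\sum_i\pm(\eta_i-\eta_{n+i})$ is centered, with variance at most $8$ on $\mathcal G$. So on $\mathcal G$ we have $|L'-L''|\le4$ with conditional probability at least $1/2$. The exchanges leave $R_{2n}$ unchanged, and $R_{2n}\le R'+R''$ by \eqref{sub}. Therefore
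\[
\tfrac12\E\big[\min(1,R_{2n})\1_{\mathcal G}\big]\le\E\big[\min(1,R_{2n})\1_{|L'-L''|\le4}\big]\le2\E\big[\min(1,R')\1_{|L'-L''|\le4}\big].
\]
Condition on $L''$ and apply \eqref{loc} with $x=L''$. We get $r_{2n}\le C(D_n+1/n)+2d_n$. With \eqref{lowdelta} this is the lower bound.\qed

\subsection{Proof of Theorem \ref{expl}}
Write $\xi_{z,i}=\xi_z(X_i,Y_i)$. For a Borel set $B$ put
\[
Z_i(B)=n^{-1/2}\mu\{z\in B:\xi_{z,i}=1\}\le\Delta(X_i,Y_i)/\sqrt n .
\]

\step{Step 1: Lower bound on $A_n'$.} Let $z\in A_n'$. By \eqref{ab}, $-\E S_n=n\sqrt\lambda(\sqrt a+\sqrt b)\le3\sqrt{na}$. A step has variance $a+b-(b-a)^2\ge2a$, and its third absolute central moment is at most twice its variance. The classical Berry--Esseen inequality gives
\[
\P(S_n\ge\sqrt{na})\ge1-\Phi(3)-C/\sqrt{na},
\]
which is at least $\kappa$ if $na\ge A$, for some absolute $A>1$. If $1<na<A$ and $n\ge10A$, then $\P(S_n=1)\ge na(1-5A/n)^{n-1}\ge\kappa$. In both cases $\P(S_n\ge\sqrt{na/A})\ge\kappa$. Lemma \ref{minor}(i) yields $r_n\ge\kappa\min(1,\beta_n')$.

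\step{Step 2: Lower bound on $A_n''$.} Let $Z_i=Z_i(A_n'')$, so that $\beta_n''=n\E\min(1,Z_1)$. Put
\[
Z_i'=n^{-1/2}\mu\{z\in A_n'':\xi_{z,i}=1,\ \xi_{z,j}=0\text{ for all }j\ne i,\ j\le n\}.
\]
Then $Z_i'\le Z_i$ and $\sum_iZ_i'\le R_n$. On $A_n''$ we have $a+b\le5/n$. So for $n\ge10$ we have $\E(Z_i'\mid X_i,Y_i)\ge\kappa_0Z_i$, with an absolute $\kappa_0\in(0,1)$. Set $\gamma=\min(1,\beta_n'')$ and
\[
N=\frac1{\max(1,\beta_n'')}\sum_{i=1}^n\frac{Z_i'}{\max(1,Z_i)}\le R_n .
\]
Then $\E N\ge\kappa_0\gamma$. Replacing $Z_i'$ by $Z_i$ bounds $N$ by a sum of independent $[0,1]$-valued variables with total mean $\gamma$. Hence $\E N^2\le\gamma+\gamma^2\le2\gamma$. Since $\min(1,x)\ge x-x^2/4$,
\[
r_n\ge\E\min(1,\kappa_0N)\ge\kappa_0^2\gamma/2 .
\]
With Step 1 this proves the left side of \eqref{rbeta}.

\step{Step 3: Dyadic decomposition.} From now on $m$ runs over the powers of $2$ in $[1,n]$, the largest being $m_*$. Since $A_1=\R^2$, the sets $\Sigma_m=A_m\setminus A_{2m}$ for $m<m_*$ and $\Sigma_{m_*}=A_{m_*}$ form a partition of the plane. On $\Sigma_m$,
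\[
e^{-(n-1)\lambda}\le e^{-n\lambda/2}\le2e^{-n/(4m)}.
\]
Recall that $\beta_m\le(n/m)^{1/2}\beta_n^*$. By Lemma \ref{walk}(i) and \eqref{ab},
\[
\sum_m\E R_n(\Sigma_m\cap A_m')\le C\sum_me^{-n/(4m)}\beta_m'\le C\beta_n^* .
\]
Fix a Borel set $K$, to be chosen in Step 5. Call \emph{cells of level $m$} the two parts of $\Sigma_m\cap A_m''$ inside and outside $K$. For such a cell $B$,
\begin{equation}\label{cell}
n\E\min(1,Z_1(B))\le(n/m)\beta_m''\le(n/m)^{3/2}\beta_n^* .
\end{equation}
As $S_n^+$ is at most the number of positive steps, $R_n(B)\le\sum_i\hat Z_i(B)$, where
\[
\hat Z_i(B)=n^{-1/2}\mu\{z\in B:\xi_{z,i}=1,\ S_n(z)-\xi_{z,i}\ge0\}.
\]
By Lemma \ref{walk}(i), $\E(\hat Z_i(B)\mid X_i,Y_i)\le2e^{-n/(4m)}Z_i(B)$. With \eqref{cell} this gives
\[
\E\sum_B\sum_i\hat Z_i(B)\1_{Z_i(B)\le1}\le C\beta_n^*.
\]
Let $\mathcal E$ be the event that $Z_i(B)>1$ and $\hat Z_i(B)>0$ for some $i$ and some cell $B$. We have shown that
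\begin{equation}\label{E}
r_n\le C\beta_n^*+\P(\mathcal E).
\end{equation}
Clearly $\P(\mathcal E)\le n\P(\Delta(X,Y)>\sqrt n)$, which is the first upper bound in \eqref{rbeta}.

\step{Step 4: A covering estimate.} Let $\pi(B)$ be the outer probability that $S_{n-1}(z)\ge0$ for some $z\in B$. By independence and \eqref{cell},
\begin{equation}\label{PE}
\P(\mathcal E)\le\beta_n^*\sum_{B:\ \mu(B)>\sqrt n}(n/m)^{3/2}\pi(B),
\end{equation}
where $m$ is the level of the cell $B$. For $m=m_*$ we simply use $\pi(B)\le1$ and $n/m<2$.

Let $m<m_*$. Cut $[0,1]^2$ into squares of side $1/(8m)$. Let $\nu(B)$ be the number of squares that contain $(u,v)=(F(s),G(t))$ for some $z\in B$. We claim that
\begin{equation}\label{cover}
\pi(B)\le\nu(B)\,e^{-\kappa n/m}.
\end{equation}
On $B$ we have $|u-v|=b-a\ge\lambda>1/(2m)$. Hence $u-v$ has the same sign at all points of $B$ that lie over one square $I\times I'$. Fix one such point $z$. For every other one $z'$,
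\[
\xi_{z'}(X,Y)\le\chi:=\xi_z(X,Y)+\1_I(U)+\1_{I'}(V).
\]
Here $\E\chi\le-1/(4m)$, $|\chi|\le3$ and $\P(\chi\ne0)\le6/m$. For $0\le x\le1/3$ it follows that $\E e^{x\chi}\le1-x/(4m)+54x^2/m$, which is at most $e^{-\kappa/m}$ for $x=1/432$. Chernoff's bound and a union bound over the squares give \eqref{cover}.

\step{Step 5: Conclusion.} In general take $K=\emptyset$ and use $\nu(B)\le64n^2$. The sum in \eqref{PE} is then at most
\[
C+\sum_m(n/m)^{3/2}\min\big(1,64n^2e^{-\kappa n/m}\big)\le C(\log n)^{3/2}.
\]
By \eqref{E} this completes the proof of \eqref{rbeta}.

Under $(T)$ take the bounded set $K=\{z:\min(\bar u,\bar v)\ge u_0/2\}$. For $n\ge\mu(K)^2$ the cells inside $K$ do not appear in \eqref{PE}. Observe that $b(z)\ge\omega(u)$ for every $z$. Indeed $b=\P(U\le u,V>v)$ if $v\le u$, and $b=\P(U>u,V\le v)$ if $v\ge u$.

Let $B$ be a cell outside $K$, of level $m\ge8/u_0$. On $B$ we have $|u-v|\le b\le4/m\le u_0/2$, hence $\bar u<u_0$. Then $(T)$ gives $\theta\bar u\le b\le4/m$. So $(u,v)$ lies within $C/(\theta m)$ of $(0,0)$ or $(1,1)$, and $\nu(B)$ is bounded independently of $m$. It is also bounded for $m<8/u_0$. Now \eqref{E}, \eqref{PE} and \eqref{cover} give $r_n=O(\beta_n^*)$. The counterexample is built in Section \ref{sec:counter}.\qed

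\subsection{Proof of the corollaries}
\begin{proof}[Proof of Corollary \ref{tail}]
Write $x=F^{-1}(u)$, $y=G^{-1}(u)$ and
\[
g(u)=c(x,y_+)\1_{x\ge x_+}+c(x_+,y)\1_{y\ge y_+}.
\]
The hypothesis implies $g\in L^2(0,1)$. It also implies $\int_0^1g(u)(1-u)^{-1/2}du<+\infty$. To see this, apply the bound $\int_E(1-u)^{-1/2}du\le2\sqrt{|E|}$ to the level sets $E$ of each term of $g$.

For $u$ close to $1$ we have $x\ge x_+$ and $y\ge y_+$. By Lemma \ref{dec}, $\phi(x)\le c(x,y_+)-\psi(y_+)$, $\psi(y)\le c(x_+,y)-\phi(x_+)$ and $\phi(x)+\psi(y)=c(x,y)\ge0$. Therefore
\begin{equation}\label{pot}
|\phi(x)|+|\psi(y)|\le2g(u)+C .
\end{equation}
The lower tail is similar, so $\sigma^2<+\infty$.

Let $Q_+=[x_+,+\infty)\times[y_+,+\infty)$. Since $a\le1-\max(F(s),G(t))$, Fubini's theorem and \eqref{mu} give
\[
\int_{Q_+}\sqrt a\,d\mu\le\int_0^1\frac{\mu([x_+,x)\times[y_+,y))}{2\sqrt{1-u}}\,du\le\int_0^1\frac{g(u)}{2\sqrt{1-u}}\,du<+\infty .
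\]
Likewise $\sqrt a$ is integrable on $Q_-=(-\infty,x_-)\times(-\infty,y_-)$. Outside $Q_+\cup Q_-\cup[-A,A]^2$, the difference $|F(s)-G(t)|$ is bounded below if $A$ is large. For instance $s>A$ forces $t<y_+$, so that $G(t)\le G(y_+-)<1$. If $\mu\{a=b>0\}=0$, Lemma \ref{walk}(ii) thus gives $r_n\to0$. Both implications now follow from Theorem \ref{clt}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{rate}]
We have $\varepsilon_n\ge\varepsilon_1/\sqrt n$ and $\varepsilon_{\lfloor n/2\rfloor}\le\sqrt3\,\varepsilon_n$. The first equivalence follows from Theorem \ref{main}, with Lemma \ref{minor}(ii) for odd indices. Next, $\beta_n=O(\varepsilon_n)$ implies $\beta_n^*=O(\varepsilon_n)$, and $\beta_n\to0$ implies $\beta_n^*\to0$. Also $\delta_n\le2\sqrt{d_n}\to0$. If $\P(c(X,Y)>t)=O(t^{-3})$, then for large $n$
\[
n\P(\Delta(X,Y)>\sqrt n)\le n\P(c(X,Y)>\sqrt n/3)+n\P(|\eta|>\sqrt n/3)=O(n^{-1/2}+d_n).
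\]
The other equivalences follow from Theorems \ref{main} and \ref{expl}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{smooth}]
The sequence $J_n$ is nondecreasing and eventually positive. It suffices to prove $\beta_n\asymp J_n/\sqrt n$. Indeed $\beta_n^*$ then has the same order, Theorem \ref{expl} gives $r_n\asymp\min(1,J_n/\sqrt n)$, and Theorem \ref{main} concludes. We use the coordinates $(u,v)$, in which $a=\min(u,v)-\P(U\le u,V\le v)$. This function vanishes on the boundary of $[0,1]^2$, is $1$-Lipschitz in $v$, and equals $\omega(u)$ at $v=u$.

For the upper bound we have $\beta_n\le\int_{A_n}\min(\sqrt a,\sqrt n\,a)\,d\mu$. On $A_n$,
\[
|u-v|=\sqrt\lambda\,(2\sqrt a+\sqrt\lambda)\le2\sqrt{\bar u/n}+1/n .
\]
If $\bar u\ge100/n$ this is at most $3\sqrt{\bar u/n}\le\bar u/2$, so $k(u,v)\le C(1+k(u,u))$ by $(R)$. As $a\le\bar u$, this region contributes at most $CJ_n/\sqrt n$. If $u<100/n$ then $u,v\le w:=121/n$. By $(R)$ this corner contributes at most
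\[
C\sqrt n\,w^3k(w,w)\le\frac C{\sqrt n}\int_{w/2}^wu\,k(u,u)\,du\le\frac{CJ_n}{\sqrt n}.
\]
The opposite corner is similar.

For the lower bound, decrease $u_0$ so that $(R)$ applies to $w\le2u_0$. Let $4/(\theta n)\le\bar u\le u_0$ and $|u-v|\le\sqrt{\theta\bar u/(2n)}$. Then $|u-v|\le\theta\bar u/2$, so $a\ge\theta\bar u/2>1/n$ by $(T)$. Moreover $\sqrt\lambda\le|u-v|/\sqrt a\le n^{-1/2}$. These points therefore lie in $A_n'$, and
\[
\beta_n'\ge\frac\kappa{\sqrt n}\int_{4/(\theta n)\le\bar u\le u_0}\bar u\,k(u,u)\,du .
\]
The last integral is at least $\kappa J_n$ for large $n$. Indeed the range $\bar u>u_0$ adds only a constant, and by $(R)$ the integrals over consecutive dyadic intervals near $0$ or $1$ are comparable.
\end{proof}

\section{Appendix}\label{sec:app}

\subsection{Proof of Lemma \ref{lin}}\label{sec:lin}
Let $f(t)=\E e^{it\zeta}$ and
\[
h(t)=n(f(t)-1)+t^2/2=n\E\big(e^{it\zeta}-1-it\zeta+t^2\zeta^2/2\big).
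\]
Recall that $|e^{iy}-1-iy+y^2/2|\le\min(y^2,|y|^3/6)$. Using the first bound on $\{|\zeta|>1\}$ and one more Taylor term on $\{|\zeta|\le1\}$, we get
\begin{equation}\label{h}
|h(t)|\le C\delta_n(t^2+t^4).
\end{equation}

(i) Let $|t|\le\tau:=\sqrt n/(2M)$. Splitting at $|\eta|=M$ gives $|h(t)|\le t^2/8+|t|^3M/(6\sqrt n)\le t^2/4$. As $M^2\ge7/8$, we have $t^2\le n$, and so $|f(t)|\le1-t^2/(4n)$. For $n\ge2$ it follows that
\[
|f(t)^n-e^{-t^2/2}|\le n\,|f(t)-e^{-t^2/(2n)}|\,e^{-t^2/8}\le\Big(|h(t)|+\frac{t^4}{8n}\Big)e^{-t^2/8}.
\]
Both claims now follow from Esseen's smoothing and concentration inequalities \cite{Pet}, the first claim being trivial for $n=1$. These inequalities state that, for any $\tau>0$,
\begin{align*}
|\P(L_n\le x)-\Phi(x)|&\le C\int_{-\tau}^{\tau}\frac{|f(t)^n-e^{-t^2/2}|}{|t|}\,dt+\frac C\tau,\\
\P(x\le L_n\le x+\ell)&\le C\Big(\ell+\frac1\tau\Big)\int_{-\tau}^{\tau}|f(t)|^n\,dt .
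\end{align*}

(ii) We have $d_n\le n\E\zeta^2=1$, and $|e_n|\le\sqrt{d_n}$ by Cauchy--Schwarz. If $w$ and $w'$ have nonpositive real parts, then $|e^{w'}-e^w(1+w'-w)|\le|w'-w|^2/2$. Since $|f-1|\le t^2/(2n)$, this gives for all real $t$
\begin{equation}\label{exp}
|f^n-e^{-t^2/2+h}|\le n|f-e^{f-1}|\le\frac{t^4}{8n},\qquad |e^{-t^2/2+h}-e^{-t^2/2}(1+h)|\le\frac{|h|^2}2 .
\end{equation}
It remains to note that $\mathrm{Re}\,h(1)=n\E(\cos\zeta-1+\zeta^2/2)\ge\kappa d_n$.

(iii) Consider the following smoothed version of Hall's leading term:
\begin{align*}
\Lambda(x)&=n\E\big(\Gamma(x-\zeta)-\Gamma(x)\big)-\tfrac12\Gamma''(x)\\
&=n\E\Big[\zeta^2\int_0^1(1-y)\big(\Gamma''(x-y\zeta)-\Gamma''(x)\big)dy\Big].
\end{align*}
The function $\Psi_n-\Lambda$ vanishes at infinity. Its derivative has Fourier transform $e^{-t^2/2}\big(f^n-e^{-t^2/2}(1+h)\big)$. By Fourier inversion, \eqref{h} and \eqref{exp},
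\begin{equation}\label{lead}
\sup|\Psi_n-\Lambda|\le\int_\R e^{-t^2/2}\Big(|h(t)|^2+\frac{t^4}n\Big)\frac{dt}{|t|}\le C(\delta_n^2+1/n).
\end{equation}
Taylor's formula on $\{|\zeta|\le1\}$ and the boundedness of $\Gamma''$ give
\[
|\Lambda(x)+e_n\Gamma'''(x)/6|\le Cd_n\qquad\text{for all }x.
\]
Hence $\sup|\Lambda|\le C\delta_n$. As $\Gamma'''$ takes both signs, we also get $\sup(-\Lambda)\ge\kappa|e_n|-Cd_n$.

The function $\Gamma''(x)=-xe^{-x^2/4}/(4\sqrt\pi)$ vanishes at infinity. It has a unique global maximum at $x_0=-\sqrt2$, which is positive and nondegenerate. So $\Gamma''(x_0)-\Gamma''(x_0-y)\ge\kappa\min(1,y^2)$ for all $y$, and $-\Lambda(x_0)\ge\kappa d_n$. The two lower bounds together give $\sup(-\Lambda)\ge\kappa\delta_n$. With \eqref{lead} and $\delta_n\le2$ this proves (iii).\qed

\subsection{Complements on assumptions}

\subsubsection{The conditions of Berthet, Fort and Klein}\label{sec:bfk}
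In \cite{BFK} the laws have positive densities on $\R$, $c\ge0$, and $c(x,y)=\rho(|x-y|)$ on a quadrant $(m,+\infty)^2$, with $\rho$ eventually increasing. It is shown there that $(CFG)$ makes $\sqrt{\P(X>m,\ \rho(X)>t)}$ integrable in $t$. Condition $(FG4)$ transfers this to $Y$, and the left tails are treated symmetrically. So the hypothesis of Corollary \ref{tail} holds with $x_\pm=y_\pm=\pm(m+1)$.

The set $\{a=b\}$ is the graph of the increasing homeomorphism $G^{-1}\circ F$. By $(C1)$, $(C2)$ and $(FG4)$, up to finitely many points it is a countable union of compact arcs, each with a neighborhood on which $c$ is $\mathcal C_1$. Cover such an arc by a chain of small rectangles with opposite corners on it. By \eqref{mu}, each rectangle has $\mu$-measure at most its width times the oscillation of $\partial_xc$ on it. So the arc is $\mu$-negligible. As $\mu$ has no atoms, $\mu\{a=b\}=0$ and the CLT holds.

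\subsubsection{Condition $(T)$ cannot be omitted}\label{sec:counter}
Let $F=G=\Phi$. For $j\ge3$ put $m_j=\lceil e^{j^3}\rceil$, $n_j=j^2m_j$ and $I_j=(2^{-j},2^{1-j})$. Let $I_j'$ be the middle third of $I_j$. Let $V=U$, except that in each $I_j$ the two end subintervals of length $1/n_j$ are exchanged by translation. Take
\[
c(x,y)=x+\sum_{j\ge3}n_j^2\,\big|\{u\in I_j':\Phi(x)\le u<\Phi(y)-1/m_j\}\big|,
\]
where $|\cdot|$ is Lebesgue measure. The sum is locally finite, so $c$ is continuous. In the coordinates $(u,v)$, the measure $\mu$ is $n_j^2\,du$ on the segments $\{(u,u+1/m_j):u\in I_j'\}$. Thus $\Delta(x,y)=c(x,y)-x$, $\eta=X$ and $\sigma=1$.

On the $j$th segment $a=1/n_j$ and $b=1/n_j+1/m_j$, so $\lambda\ge1/(4m_j)$. This segment meets $A_n$ only if $n\le4m_j$, and then $a\le1/n$. On it, $\xi_z(X,Y)=1$ only if $U$ is in the left end subinterval of $I_j$. Hence
\[
\beta_n\le\sum_{j:\,4m_j\ge n}\frac n{n_j}\le\sum_{j:\,4m_j\ge n}\frac4{j^2}\longrightarrow0 .
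\]

Now take $n=n_j$. With probability tending to $e^{-2}$, exactly one $U_i$ lies in the left end subinterval of $I_j$ and none lies in the right one. The interval $I_j'$ contains $\lfloor2^{-j}m_j/6\rfloor$ disjoint intervals of length $2/m_j$. Each contains no $U_i$ with probability equivalent to $e^{-2j^2}$, and these events are pairwise negatively correlated. The expected number of empty intervals tends to infinity, so by Chebyshev's inequality there is one with probability tending to $1$.

When both events occur, $S_n=1$ on a part of the $j$th segment of $\mu$-measure $n_j^2/m_j\ge\sqrt n$. Therefore $\limsup r_n\ge e^{-2}$, and the CLT fails by Theorem \ref{clt}.

\subsubsection{The change of sample size in Theorem \ref{main}}\label{sec:shift}
Fix $A\ge1$ and let $n>A^2$. Let $(X,Y)$ equal $(0,1)$ with probability $a=(1-A/\sqrt n)/2$ and $(1,0)$ otherwise. Take
\[
c(x,y)=(y-x)/\varsigma+(1-x)y,\qquad\varsigma=2\sqrt{a(1-a)}.
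\]
Then $\Delta(x,y)=(1-x)y$ on $[0,1]^2$, $\sigma=1$ and $R_n=(\varsigma L_n-A)^+$. As $n\to\infty$, $\eta$ stays bounded and $\delta_n\to0$, while $T_n$ converges in law to $Z+(Z-A)^+$ with $Z$ standard normal. Thus
\[
\liminf D_n\ge\Phi(A+2/A)-\Phi(A+1/A)\ge\kappa\frac{\Phi'(A)}A,\qquad\lim r_n\le\E(Z-A)^+\le\frac{\Phi'(A)}{A^2}.
\]
Since $A$ is arbitrary, $D_n\le C(\delta_n+r_n+M/\sqrt n)$ holds for no absolute constant $C$.

\subsubsection{Verification of Example \ref{ex}}
Here $k(u,v)=p(p-1)|F^{-1}(u)-G^{-1}(v)|^{p-2}/(h_X(u)h_Y(v))$. The two tails are alike, so let $u\to0$ and put $\ell=\log(1/u)$. In the first family $F^{-1}(u)$ and $G^{-1}(u)$ are equivalent to $-\ell^{1/q}$ times the respective scales, and $h_X(u)\asymp h_Y(u)\asymp u\ell^{1-1/q}$. In the second $h_X(u)\asymp h_Y(u)\asymp u^{1+1/\alpha}$. This gives the first inequality in $(R)$, and respectively
\[
k(u,u)\asymp u^{-2}\ell^{p/q-2},\qquad k(u,u)\asymp u^{-2-2/\alpha}.
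\]
For the second inequality in $(R)$, use $\min(u,v)\le\sqrt{uv}$ and $|s-t|^{p-2}\le C(|s|^{p-2}+|t|^{p-2})$. The double integral is then bounded by products of integrals of regularly varying functions of index greater than $-1$, and Karamata's theorem applies. We obtain $J_n\asymp\int_1^{\log n}\ell^{p/q-2}d\ell$ and $J_n\asymp n^{2/\alpha}$ respectively.

For $2\le\gamma\le3$ we have $\delta_n\le2n^{1-\gamma/2}\E|\eta/\sigma|^\gamma$. By \eqref{pot} this moment is finite if $X$ and $Y$ have $p\gamma$ moments. Take $\gamma=3$ in the first family, and $\gamma=3-4/\alpha<\alpha/2$ in the second. In both cases $\delta_n=O(J_n/\sqrt n)$, and Corollary \ref{smooth} gives the stated rates.

Finally let $\Pi$ be a nondegenerate Gaussian law, and let $X',Y'$ be the standardized coordinates. Then $\P(X'>x,Y'>x)\le\P(X'+Y'>2x)=o(1-\Phi(x))$, which gives $(T)$ by symmetry. If $F\ne G$ and $\sigma=0$, then $c(X,Y)\ge W_c(F,G)>0$ almost surely. This is impossible because $\Pi$ has full support.

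\begin{thebibliography}{99}
\bibitem{BGLR} E. del Barrio, A. Gonz\'alez-Sanz, J.-M. Loubes and D. Rodr\'iguez-V\'itores. Distributional limit theory for optimal transport. arXiv:2505.19104, 2025.
\bibitem{BGL} E. del Barrio, P. Gordaliza and J.-M. Loubes. A central limit theorem for $L_p$ transportation cost on the real line with application to fairness assessment in machine learning. \emph{Inf. Inference}, 8:817--849, 2019.
\bibitem{BF} P. Berthet and J.-C. Fort. Weak convergence of empirical Wasserstein type distances. arXiv:1911.02389, 2019.
\bibitem{BFK} P. Berthet, J.-C. Fort and T. Klein. A central limit theorem for Wasserstein type distances between two different laws. arXiv:1710.09763, 2017. Published version: \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 56:954--982, 2020.
\bibitem{BL} S. Bobkov and M. Ledoux. One-dimensional empirical measures, order statistics, and Kantorovich transport distances. \emph{Mem. Amer. Math. Soc.}, 261, 2019.
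\bibitem{CSS} S. Cambanis, G. Simons and W. Stout. Inequalities for $Ek(X,Y)$ when the marginals are fixed. \emph{Z. Wahrsch. Verw. Gebiete}, 36:285--294, 1976.
\bibitem{CS} L. H. Y. Chen and Q.-M. Shao. Normal approximation for nonlinear statistics using a concentration inequality approach. \emph{Bernoulli}, 13:581--599, 2007.
\bibitem{Hall} P. Hall. \emph{Rates of Convergence in the Central Limit Theorem}. Pitman, 1982.
\bibitem{HB} P. Hall and A. D. Barbour. Reversing the Berry--Esseen inequality. \emph{Proc. Amer. Math. Soc.}, 90:107--110, 1984.
\bibitem{HKMS} S. Hundrieser, M. Klatt, A. Munk and T. Staudt. A unifying approach to distributional limits for empirical optimal transport. \emph{Bernoulli}, 30:2846--2877, 2024.
\bibitem{Pet} V. V. Petrov. \emph{Limit Theorems of Probability Theory}. Oxford University Press, 1995.
\bibitem{RBL} D. Rodr\'iguez-V\'itores, E. del Barrio and J.-M. Loubes. An improved central limit theorem for the empirical sliced Wasserstein distance. arXiv:2503.18831, 2025.
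\bibitem{Roz} L. V. Rozovskii. On the accuracy of the remainder term estimation in the central limit theorem. \emph{Teor. Veroyatnost. i Primenen.}, 23:744--761, 1978.
\bibitem{Sim} G. Simons. An unexpected expectation. \emph{Ann. Probab.}, 5:157--158, 1977.
\end{thebibliography}

\end{document}
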